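# The density of frozen vertices in planar volume-frozen percolation is $(\log N)^{-1+o(1)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** In volume-frozen percolation on the triangular lattice, clusters stop growing once they contain $N$ vertices. Van den Berg, Kiss and Nolin proved that the probability that the origin freezes tends to $0$ as $N\to\infty$. We show that this probability is $(\log N)^{-1+o(1)}$. The same holds for the probability that the final cluster of the origin has its size in any given dyadic window between $1$ and $N$.

## 1. Introduction

Give the vertices of the triangular lattice $\mathbb T$ independent uniform labels $\tau_v\in[0,1]$. All vertices start white. At time $\tau_v$ the vertex $v$ turns black, unless it is adjacent to a black cluster with at least $N$ vertices. Such clusters are called *frozen*. Let $\mathcal C$ be the black cluster of the origin at time $1$. We write $\mathbb P_N$ for this process and $\mathbb P_N^D$ for the process on a subgraph $D$. Put $B(r)=[-r,r]^2$.

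**Previous results.** Van den Berg and Nolin [BN1] found exceptional scales $\sqrt N\asymp m_1(N)\ll m_2(N)\ll\cdots$. For fixed $k\ge2$, the origin freezes in the box $B(m_k)$ with probability bounded away from $0$. Van den Berg, Kiss and Nolin [BKN, Theorem 1.1] proved that in the whole plane
$$\mathbb P_N(0\text{ freezes})\to0,$$
and that $|\mathcal C|$ is deconcentrated. They also proved [BKN, Theorem 1.2] that in boxes of radius between $m_k$ and $m_{k+1}$ the freezing probability tends to $0$ when $N\to\infty$ and then $k\to\infty$.

Lam and Nolin [LN] later showed that, below the characteristic scale of the model, the origin is surrounded by $(1+o(1))\log\log N/\log(96/5)$ frozen clusters. Deconcentration was extended to a forest fire model in [BN2].

To my knowledge, no rate of decay for $\mathbb P_N(0\text{ freezes})$ was known in either direction. The deconcentration lemma of [BKN] gains a factor $k^{-1/2}$ from $k$ successive freezings. Even over all the freezings counted in [LN], that would give only $(\log\log N)^{-1/2}$.

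**New results.**

**Theorem 1.** *As $N\to\infty$,*
$$\mathbb P_N(0\text{ freezes})=(\log N)^{-1+o(1)}.$$
*Moreover, uniformly over integers $1\le s\le N/2$,*
$$\mathbb P_N(s\le|\mathcal C|<2s)=(\log N)^{-1+o(1)}.$$
*The upper bound holds uniformly over all $s\ge1$.*

We also find the sharp exponential rate in [BKN, Theorem 1.2].

**Theorem 2.** *For every small $\varepsilon>0$ there are $c,C>0$ such that, for all $k\ge3$ and all $R(N)\in[m_k,m_{k+1}]$,*
$$\limsup_{N\to\infty}\mathbb P_N^{B(R)}(0\text{ freezes})\le C\left(\tfrac5{96}+\varepsilon\right)^k,\qquad \liminf_{N\to\infty}\mathbb P_N^{B(m_k)}(0\text{ freezes})\ge c\left(\tfrac5{96}-\varepsilon\right)^k .$$

We do not remove the $o(1)$ in Theorem 1. It appears because the near-critical scaling limit is used without a rate of convergence.

**Method.** Put $a=96/5$. The successive holes left around the origin by frozen clusters form an exact Markov chain. Measured from a suitable deterministic trajectory, the logarithm of their area evolves asymptotically by $y\mapsto ay+\xi$. We prove that the noise $\xi$ has a density. It follows that staying near the trajectory for $n$ steps has probability $a^{-n+o(n)}$. The relevant number of steps satisfies $a^n=(\log N)^{1+o(1)}$.

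The use of holes, the map between successive scales, and the exclusion of bottlenecks by six-arm estimates come from [BN1, BKN]. The systematic comparison of all scales with the fixed point of this map comes from [LN].

## 2. Inputs from Bernoulli percolation

Distances are in the sup norm, and $\mathrm{Ann}(r,R)=B(R)\setminus B(r)$. For a set $D$, $|D|$ is its number of vertices, $\|D\|=\max(|D|,1)$, and $\partial D$ is its outer vertex boundary. Constants $c,C>0$ may change from line to line, and $N$ is always large.

A vertex is *$p$-black* if $\tau_v\le p$, and *$p$-white* otherwise. For $p>1/2$, let $\mathcal C_\infty(p)$ be the infinite $p$-black cluster. Its density $\theta(p)$ is continuous and strictly increasing on $[1/2,1]$, and vanishes on $[0,1/2]$. Let $L(p)$ be the characteristic length of [BKN], modified away from $1/2$ to be a continuous decreasing bijection $(1/2,1]\to[1,\infty)$.

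We use the following published results. For (I1) and (I2) see [Ke, No, SW], [GPS2, §1.3], and the summary in [BKN, §§2.2, 2.4].

**(I1) Crossings.** For $p$ bounded away from $1$, the RSW bounds hold for both colours at scales up to any fixed multiple of $L(p)$. There is $\alpha\in(0,1)$ such that, for $1\le r\le R\le L(p)$, a path of either given colour crosses $\mathrm{Ann}(r,R)$ with probability at most $C(r/R)^\alpha$. With probability at least $1-Ce^{-cr/L(p)}$, the annulus $\mathrm{Ann}(r,3r/2)$ contains a circuit of $\mathcal C_\infty(p)$ around $B(r)$.

**(I2) Arms.** Let $\pi_4(r,R)$ and $\pi_6(r,R)$ be the critical probabilities of arms with colours $bwbw$ and $wbwwbw$ across $\mathrm{Ann}(r,R)$. They equal $1$ if the annulus is empty, and $\pi_4(R)=\pi_4(1,R)$. They are quasi-multiplicative, with exponents $5/4$ and $35/12$. In particular,
$$c(r/R)^{3/2}\le\pi_4(r,R)\le C(r/R)^{9/8},\qquad \pi_6(r,R)\le C(r/R)^{5/2}.$$
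If $1/2<p\le p'$ and $R\le 3L(p')$, the corresponding events with $p$-white and $p'$-black arms have probability at most $C\pi_j(r,R)$. Also $(p-\frac12)L(p)^2\pi_4(L(p))\asymp1$.

**(I3) Regular variation** [BKN, Lemma 2.7, Proposition 2.8, Lemma 2.19]. The function $\delta\mapsto L(\frac12+\delta)$ is regularly varying at $0$ with index $-4/3$. As $p\downarrow1/2$ we have $\theta(p)\sim c_\theta\pi_1(L(p))$, where the critical one-arm probability $\pi_1$ is regularly varying with index $-5/48$.

**(I4) Volumes** ([BCKS]; see [BKN, §A.2]). The expected size of the cluster of $0$ on the event that it is finite is at most $CL(p)^2\theta(p)^2$. So is $\sum_v\mathrm{Cov}(\mathbf 1_{0\in\mathcal C_\infty},\mathbf 1_{v\in\mathcal C_\infty})$. By the inequalities of Chebyshev and Markov, for every finite $D$ and $u>0$,
$$\mathbb P\Big(\big||\mathcal C_\infty(p)\cap D|-\theta(p)|D|\big|\ge u\Big)+\mathbb P\big(\text{a finite $p$-cluster has $\ge u$ vertices in }D\big)\le \frac{C|D|L(p)^2\theta(p)^2}{u^2}.\tag{2.1}$$

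**(I5) Scaling limit** [GPS1, §1]. As $p\downarrow1/2$, the $p$-configuration rescaled by $L(p)^{-1}$ converges in law in the quad-crossing space of [SS]. (The ratio of $L$ to the length used in [GPS1] converges to a positive constant, by [BKN, Lemmas 2.6, 2.9].)

We need one property of this topology. Suppose $\omega_n$ and $\omega_n'$ have the same limit, and the quad $Q'$ is strictly easier to cross than $Q$. If $Q'$ has no black crossing in $\omega_n$ for all large $n$, then $Q$ has no black crossing in $\omega_n'$ for all large $n$.

## 3. The hole in the infinite cluster

Let $H(p)$ be the component of $0$ in the complement of $\mathcal C_\infty(p)\cup\partial\mathcal C_\infty(p)$, or $\emptyset$ if there is none. It decreases with $p$. When it is nonempty, $\Gamma(p)=\partial H(p)$ is a $p$-white circuit surrounding exactly $H(p)$, and each of its vertices is adjacent to $\mathcal C_\infty(p)$ [BKN, §3.1]. Put
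$$\xi_p=\log\big(\|H(p)\|/L(p)^2\big).$$

### 3.1 Basic estimates

Write $L=L(p)$. By (I1), for $R,r\ge1$,
$$\mathbb P(H(p)\not\subset B(RL))\le Ce^{-cR},\qquad \mathbb P(B(r)\not\subset H(p))\le C(r/L)^\alpha .\tag{3.1}$$
We can therefore fix $\kappa>0$ with
$$\sup_{p>1/2}\mathbb E\,e^{2\kappa|\xi_p|}<\infty.\tag{3.2}$$

Fix $R,\delta>0$. If $r$ is large, $p\le p'$, and $L(p),L(p')\in[r/R,Rr]$, then
$$\mathbb P\big(B(r)\subset H(p')\subset H(p)\subset B((1+\delta)r)\big)\ge c(R,\delta).\tag{3.3}$$
To see this, split $\mathrm{Ann}(r,(1+\delta)r)$ into two annuli. Require a $p'$-white circuit in the inner one and a circuit of $\mathcal C_\infty(p)$ in the outer one. These events are independent, and (I1) and FKG bound their probabilities below.

For $t\ge p$, the circuit $\Gamma(t)$ is $p$-white. Hence, for any point $z$ and $1\le\rho\le r\le L$,
$$\mathbb P\big(\exists t\ge p:\ \operatorname{diam}\Gamma(t)\ge r,\ \operatorname{dist}(z,\Gamma(t))\le\rho\big)\le C(\rho/r)^\alpha.\tag{3.4}$$

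Call a circuit *$(\ell,\rho)$-pinched* if it has two vertices within distance $\ell$ such that both arcs between them have diameter greater than $\rho$.

**Lemma 3.1.** *If $\Gamma(t)$ has four disjoint crossings of $z+\mathrm{Ann}(r,R)$, then six arms $wbwwbw$ cross $z+\mathrm{Ann}(r+2,R-2)$ at time $t$. Consequently, if $p\le p'$, $L(p')\ge L/2$, $1\le\ell\le\rho\le L$ and $R\ge1$, then*
$$\mathbb P\big(\exists t\in[p,p']:\ H(t)\subset B(RL),\ \Gamma(t)\text{ is $(\ell,\rho)$-pinched}\big)\le C(RL/\ell)^2(\ell/\rho)^{5/2}.\tag{3.5}$$

*Proof.* Remove $\Gamma=\Gamma(t)$ from the larger annulus. The components touching both boundaries lie alternately inside and outside $\Gamma$, so at least two lie outside. We claim that each outside component contains a black crossing of the smaller annulus.

If not, by duality a white path in its closure joins its two sides, which are different arcs of $\Gamma$ in the annulus. Some piece of this path runs outside $\Gamma$ between two non-consecutive vertices of $\Gamma$. With one arc of $\Gamma$, this piece forms a white circuit surrounding a vertex of the other arc. That vertex cannot be adjacent to $\mathcal C_\infty(t)$, a contradiction. The two black crossings and the four sides are the six arms.

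For (3.5) we may assume $\rho\ge100\ell$. A pinch gives four disjoint crossings of $z+\mathrm{Ann}(3\ell,\rho/4)$ for some $z\in\ell\mathbb Z^2$. Now apply (I2) and a union bound. ∎

### 3.2 The limiting area has a density

**Proposition 3.2.** *As $p\downarrow1/2$, $\xi_p$ converges in law to a variable $\xi$. The law of $\xi$ is absolutely continuous and has support $\mathbb R$.*

We derive the convergence from (I5). For related work on near-critical loop ensembles, not used here, see [Y].

*Proof.* **Step 1: tightness.** Rescale by $L^{-1}$. Apply (3.5) with $\ell=2^{-j}L\ge1$ and $\rho=2^{-j/10}L$. The resulting bounds $CR^22^{-j/4}$ are summable in $j$. Together with (3.1), this gives the following. For every $\varepsilon>0$ there are $R$ and a function $w$ with $w(0+)=0$ such that, for $p$ near $1/2$, with probability at least $1-\varepsilon$:

- the rescaled curve $\Gamma(p)$ lies in $B(R)$ and surrounds $B(1/R)$;
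- any two of its points within distance $d$ are joined by an arc of diameter at most $w(d)$.

The normalized Riemann maps of such curves are relatively compact for uniform convergence on the closed disc [Po, §2.2]. Every limit is injective on the circle, since otherwise the second property would make it constant on an arc.

Thus $\Gamma(p)$ has subsequential limits in law for uniform convergence, and each limit $\Gamma$ is a Jordan curve surrounding $0$. By (3.4), $\Gamma$ has zero area. Along such a subsequence, $e^{\xi_p}$ converges in law to $2/\sqrt3$ times the area enclosed by $\Gamma$.

**Step 2: uniqueness.** Take two subsequences along which the configuration and the curve converge jointly. By (I5), Skorokhod representation and gluing, we may assume that almost surely
$$(\omega_n,\Gamma_n)\to(\omega,\Gamma),\qquad(\omega'_n,\Gamma'_n)\to(\omega,\Gamma'),$$
with the same $\omega$. We show that $\Gamma=\Gamma'$.

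Choose a homeomorphism $\varphi$ of the plane taking the unit circle to $\Gamma$, with $\varphi(1)$ on the real axis. Consider the quad
$$Q_\varepsilon=\varphi\{re^{i\phi}:|r-1|\le\varepsilon,\ \varepsilon\le\phi\le2\pi-\varepsilon\},$$
to be crossed in the radial direction. For large $n$, the white circuit $\Gamma_n$ blocks all black crossings of the strictly easier quad $Q_{\varepsilon/2}$. By (I5) and duality, for large $n$ a white path of $\omega_n'$ crosses $Q_\varepsilon$ in the angular direction. This path is a circuit except for a gap near $\varphi(1)$, and the diameter of the gap tends to $0$ with $\varepsilon$.

Suppose a point $x\in\Gamma'$ lies strictly inside $\Gamma$. Then $\omega_n'$ has an infinite black path starting at distance $o(1)$ from $x$. For small $\varepsilon$, this path must pass through the gap. The two halves of the black path and the two ends of the white path form four alternating arms.

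Hence there are $R$ and $\rho\in(0,1)$ such that the following holds for every $\delta>0$ and all large $n$: in $\omega'_n$, four alternating arms cross $z+\mathrm{Ann}(\delta,\rho)$ for some real $z\in[-R,R]$. For fixed $R,\rho,\delta$ and large $n$, this event has probability at most $C(R/\delta)(\delta/\rho)^{9/8}$, which tends to $0$ with $\delta$. By Fatou's lemma, almost surely no such $x$ exists.

The interior of $\Gamma$ is connected and contains $0$, so it is contained in the interior of $\Gamma'$. By symmetry, $\Gamma=\Gamma'$. This proves convergence. Full support follows from (3.3).

**Step 3: the area has zero derivative in time.** Put $p=\frac12+\delta$, $L=L(p)$, and
$$F_\delta(\lambda)=\|H(\tfrac12+\lambda\delta)\|/L^2,\qquad 1\le\lambda\le2 .$$
We claim that for $\varepsilon,h>0$, $R\ge1$, $\rho\in(0,1)$ and small $\delta$,
$$\mathbb P\big(F_\delta(\lambda)-F_\delta(\lambda+h)>\varepsilon h\big)\le Ce^{-cR}+CR^2\rho^{1/2}/\varepsilon+CR^2\rho^{-3/2}h.\tag{3.6}$$

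The hole changes only when a vertex $v$ of its boundary turns black. Suppose this removes a vertex $x$ from the hole, and let $d\le\min(|v|,|x-v|,L)$. Let $W$ consist of $v$ and the finite black clusters adjacent to it. Let $k$ be the radius of $W$ about $v$, and let $r$ be the largest power of $2$ not exceeding $\max(1,\min(k,d))$.

Just before the flip, $v$ is adjacent to the infinite cluster. So, if $r>1$, four alternating arms run from $v$ to distance $r$.

If moreover $100r<d$, then $W\cup\partial W\subset v+B(3r)$. This box then separates $0$ from $x$ within the old hole. The old hole therefore contains two crossings of $v+\mathrm{Ann}(3r,d/2)$ that it does not connect within that annulus. Its boundary thus has four disjoint crossings of $v+\mathrm{Ann}(5r,d/3)$. By Lemma 3.1, six arms cross $v+\mathrm{Ann}(10r,d/4)$.

Let $E_v(d)$ be the event that these arms exist for some dyadic $r\le\max(d,1)$. It does not depend on the colour of $v$. At any time in $[\frac12+\delta,\frac12+2\delta]$, (I2) bounds its probability by
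$$C\sum_r\pi_4(r)(r/d)^{5/2}\le C\pi_4(d)\sum_r r/d\le C\pi_4(d).$$
Condition on $\tau_v$. The probability that $v$ flips during our time interval, with $E_v(d)$ holding at that moment, is at most $Ch\delta\pi_4(d)$.

Now restrict to $H(p)\subset B(RL)$, at a cost of $Ce^{-cR}$. The expected number of removals with $\min(|v|,|x-v|)\le\rho L$ is at most
$$Ch\delta(RL)^2\sum_{0<|u|\le\rho L}\pi_4(|u|)\le Ch\delta R^2L^4\pi_4(L)\rho^{1/2}\le ChR^2L^2\rho^{1/2}.$$
The probability that any other removal occurs is at most
$$Ch\delta(RL)^2\pi_4(\rho L)\le CR^2\rho^{-3/2}h.$$
Markov's inequality gives (3.6).

**Step 4: absolute continuity.** Take a subsequential joint limit of $F_\delta(\lambda)$ over rational $\lambda$, and let $F$ be its right-continuous, nonincreasing version on $[1,2)$. By Step 2 and (I3), for every $\lambda$ the variable
$$G(\lambda)=\log F(\lambda)+\tfrac83\log\lambda$$
has the law of $\xi$.

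The bound (3.6) passes to $F$ for rational $h$. Let $h\to0$, then $\rho\to0$, then $R\to\infty$. This shows that the difference quotients of $F$ at each $\lambda$ tend to $0$ in probability. A monotone function is differentiable almost everywhere. So by Fubini, almost surely $F'=0$ almost everywhere, and hence $G'(\lambda)=8/(3\lambda)>0$ almost everywhere.

The set where $G'>0$ is a countable union of sets on which $G$ has a Lipschitz inverse. Thus $G^{-1}(E)$ is almost surely null for every null Borel set $E$. Therefore
$$\mathbb P(\xi\in E)=\mathbb E\int_1^2\mathbf 1\{G(\lambda)\in E\}\,d\lambda=0.\qquad∎$$

Step 4 is a classical occupation-density argument; see [GH], and [BLM] for a similar use.

## 4. The limiting linear chain

Let $\Pi f(y)=\mathbb Ef(ay+\xi)$ and $g(y)=e^{-\kappa|y|}$.

**Lemma 4.1.**

1. *For $1<b<a$ there is a continuous function $V$ with $g\le V\le Cg$ and $b\,\Pi V=V-g$.*
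2. *There is $c>0$ such that $\Pi^n\mathbf 1_{(-1,1)}(y)\ge ca^{-n}$ for all $|y|\le1$ and $n\ge3$.*

*Proof.* Let $S_n=\sum_{j=1}^na^{-j}\xi^{(j)}$, where the $\xi^{(j)}$ are independent copies of $\xi$. Then $\Pi^nf(y)=\mathbb Ef(a^n(y+S_n))$.

(1) Write the law of $\xi$ as $\mu_1+\mu_2$, where $\mu_1$ has a bounded density and $\mu_2$ has mass at most $1/(2a)$. Decomposing according to the first $j$ for which $\xi^{(j)}$ is drawn from $\mu_1$ gives
$$\Pi^ng\le\sum_{j=1}^n(2a)^{1-j}\,Ca^{j-n}\int g+(2a)^{-n}\le Ca^{-n}.$$
So $V=\sum_{n\ge0}b^n\Pi^ng$ is bounded and continuous, and $b\Pi V=V-g$.

By (3.2), $\Pi g\le Cg^a$. Hence $b\Pi g\le g/2$ outside some compact interval. Choose $C_0\ge2$ with $V\le C_0g$ on that interval. The partial sums satisfy $V_{n+1}=g+b\Pi V_n$, so by induction $V_n\le C_0g$ everywhere.

(2) The density of $S_2$ is a convolution of two densities. It therefore dominates a nonzero, nonnegative continuous function. Since $\xi$ has full support, the density of $S_3$ is bounded below on every compact set. The variables $S_n-S_3$ are tight and independent of $S_3$. So the density of $S_n$ is bounded below on $[-2,2]$, uniformly in $n\ge3$. ∎

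## 5. The chain of frozen holes

### 5.1 An exact Markov property

Let $\mathcal F(t)$ be the frozen set at time $t$. Let $D(t)$ be the component of $0$ in the complement of $\mathcal F(t)\cup\partial\mathcal F(t)$, or $\emptyset$ if there is none.

For a finite connected $D\ni0$, let $T(D)$ be the first time at which Bernoulli percolation restricted to $D$ has a cluster of at least $N$ vertices. If $|D|<N$, put $T(D)=\infty$. Let $\mathbb P_{t,D}$ be the law of the labels in $D$ conditioned on $T(D)>t$.

**Lemma 5.1.** *Consider the process on $\Lambda$, where $\Lambda$ is $\mathbb T$ or a finite connected set containing $0$. Select a finite nonempty value $D$ of $D(\cdot)$, with entrance time $S$, by a rule that uses only $(D(u))_{u\le S}$. Given this history, the labels in $D$ have law $\mathbb P_{S,D}$, and the evolution in $D$ is frozen percolation on $D$.*

*Proof.* On any subgraph, the rules almost surely determine a unique trajectory. Indeed, they have finite range, and there is no infinite chain of nearby vertices with decreasing labels.

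Fix $D$ and run the process on $\Lambda\setminus D$. Let $S_D$ be the first time at which every vertex of $\partial D\cap\Lambda$ is white and adjacent to a frozen cluster. We claim that
$$\{D(t)=D\}=\{S_D\le t<T(D)\}.$$
If $D(t)=D$, then $\partial D\cap\Lambda$ has been white and nothing in $D$ has frozen during $[0,t]$. So the restriction of the process to $\Lambda\setminus D$ obeys the rules of that graph, and its restriction to $D$ is Bernoulli percolation. Conversely, if $S_D\le t<T(D)$, these two evolutions together obey the rules on $\Lambda$ during $[0,t]$. Uniqueness proves the claim.

Thus $D$ is visited exactly when $T(D)>S_D$. In that case the entrance time is $S_D$, and the history up to $S_D$ is a function of the labels outside $D$. Afterwards $\partial D\cap\Lambda$ stays white. Summing over the countably many $D$ proves the lemma. ∎

A *state* is a pair $(t,D)$. It is *terminal* if $|D|<N$. From a nonterminal state the process moves to $(T(D),D')$, where $D'$ is the hole left by the first cluster to freeze in $D$. By Lemma 5.1, the successive states $(T_i,D_i)$ form a Markov chain.

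Let $D_{\rm fin}$ be the terminal hole. If it is nonempty, then $\mathcal C=D_{\rm fin}$. If it is empty, the origin is either frozen or white forever.

### 5.2 Scales

For $A\ge N$, put
$$\psi(A)=L\big(\theta^{-1}(N/A)\big)^2.$$
This is an increasing bijection $[N,\infty)\to[1,\infty)$. By (I3), it is a fixed regularly varying function of $A/N$, with index $a$. Potter's bounds [BGT, Theorem 1.5.6] give, for every $\varepsilon>0$ and all $A\ge A'\ge N$,
$$\Big|\log\frac{\psi(A)}{\psi(A')}-a\log\frac A{A'}\Big|\le\varepsilon\log\frac A{A'}+C_\varepsilon .\tag{5.1}$$

Fix $M>N$ with $\psi(M)=M$. Then $M=N^{96/91+o(1)}$. Since $18<a<20$, for $N\le A\le M$ and $L(t)^2\le M$ we have
$$c\Big(\frac MA\Big)^{18}\le\frac M{\psi(A)}\le C\Big(\frac MA\Big)^{20},\qquad c\Big(\frac{\sqrt M}{L(t)}\Big)^{1/10}\le\frac{M\theta(t)}N\le C\Big(\frac{\sqrt M}{L(t)}\Big)^{1/9}.\tag{5.2}$$
Write $X=X(D)=M/\|D\|$.

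### 5.3 Good states

Tile the plane by squares of side $\ell$, one of them centred at $0$. A tile with centre $z$ is *deep* in $D$ if all vertices of $z+B(2\ell)$ belong to $D$. The *$\ell$-core* of $D$ is the edge-connected component of deep tiles containing the central tile.

Put $\beta=\alpha/1000$. A nonterminal state $(t,D)$ is *good* if both of the following hold:

- $\theta(t)|D|\le N/2$;
- for some $\ell\ge|D|^{1/2}/X$, the $\ell$-core $U$ satisfies $|U|\ge(1-X^{-\beta})|D|$.

The next lemma is a quantitative version of [BKN, Lemma 3.7], valid simultaneously over a time interval.

**Lemma 5.2.** *Let $N^{1/4}\le r\le\sqrt M$ and $Z=M/r^2$. With probability at least $1-CZ^{-c}$, the following holds for all $t$ with $r/2\le L(t)\le r$: the state $(t,H(t))$ is good or terminal, and $Z^{1/2}\le X(H(t))\le Z^2$.*

*Proof.* We may assume $Z$ is large. Put
$$K=Z^{1/4},\qquad \varepsilon=\alpha/100,\qquad \ell=r/K,\qquad \rho=rK^{-1/10}.$$
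Note that $\ell\ge N^{1/10}$. Except with probability $CK^{-c}$, three properties hold for all the relevant $t$.

1. $B(rK^{-\varepsilon})\subset H(t)\subset B(rK^\varepsilon)$, by (3.1).
2. $\Gamma(t)$ is not $(10\ell,\rho)$-pinched. Here (3.5) gives the bound $CK^{2+2\varepsilon-9/4}$.
3. At most $r^2K^{-3\varepsilon}$ vertices of $H(t)$ are within $3\rho$ of $\Gamma(t)$. Here (3.4) and Markov's inequality give the bound $CK^{5\varepsilon-\alpha(1/10-\varepsilon)}$.

We show that the $\ell$-core $U$ of $H(t)$ contains every $x\in H(t)$ farther than $3\rho$ from $\Gamma(t)$. If $x\notin U$, the oriented boundary of the region $U$ is a cycle with winding number $1$ about $0$ and winding number $0$ about $x$.

Each tile corner on this cycle touches a deep tile and a tile that is not deep. It is therefore within $3\ell$ of a vertex of $\Gamma(t)$. Move each corner to such a vertex. Using property 2, replace each edge by an arc of $\Gamma(t)$ of diameter at most $\rho$.

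These changes preserve the two winding numbers, because $0$ and $x$ are farther than $3\rho$ from $\Gamma(t)$. But a cycle supported on $\Gamma(t)$ has the same winding number about all points inside $\Gamma(t)$. This contradiction shows that $x\in U$.

Hence $|H(t)\setminus U|\le CK^{-\varepsilon}|H(t)|$. By property 1, $cK^{4-2\varepsilon}\le X\le CK^{4+2\varepsilon}$. This gives the stated bounds on $X$. It also gives $CK^{-\varepsilon}\le X^{-\beta}$ and $\ell\ge|H(t)|^{1/2}/X$. Finally, (5.2) gives $\theta(t)|H(t)|\le CNZ^{1/18}/X\le N/2$. ∎

### 5.4 One step

Given a good state $(t,D)$ and $\eta\in(0,1/10]$, define $p^\pm$ by
$$\theta(p^\pm)=\min\{1,(1\pm\eta)N/|D|\}.$$
Then $t<p^-$ and $L(p^\pm)^2\asymp\psi(|D|)$.

**Lemma 5.3.** *Let $(t,D)$ be good. Take unconditioned labels on all of $\mathbb T$ and run the process on $D$. Put $T=T(D)$. With probability at least $1-C_\eta X^{-c}$:*

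*(a) We have $p^-<T\le p^+$, $D'=H(T)$ and $\partial D'\subset D$. If $0\in\mathcal C_\infty(p^-)$, the origin freezes at time $T$.*

*(b) The state $(T,D')$ is terminal, or it is good with $X(D')\ge X^2$.*

*In particular, conditioning on $T>t$ changes probabilities by at most $CX^{-c}$.*

*Proof.* We may assume $X$ is large in terms of $\eta$. By (5.2), $L(p^\pm)^2\le C|D|X^{-17}$. So $\ell/L(p^-)\ge cX^7$. The core $U$ has at most $CX^2$ tiles.

(a) By (I1), except with probability $CX^2e^{-cX^7}$, there is a circuit of $\mathcal C_\infty(p^-)$ in $z+\mathrm{Ann}(\ell,3\ell/2)$ for every tile centre $z$ of $U$. These circuits lie in $D$, and those of adjacent tiles intersect. For $u\ge p^-$, let $J(u)$ be the $u$-black cluster of $D$ containing them. Then
$$\mathcal C_\infty(u)\cap U\subset J(u)\subset\mathcal C_\infty(u)\cap D .$$

Apply (2.1) to $U$ and $D$ at times $p^\pm$, with deviation $\eta N/4$. Except with probability $C_\eta X^{-17}$, no finite $p^\pm$-cluster has $N$ vertices in $D$, and
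$$N/2\le|J(p^-)|\le|\mathcal C_\infty(p^-)\cap D|<N\le|J(p^+)|\le|\mathcal C_\infty(p^+)\cap D|<3N/2 .$$
(If $p^+=1$, the bound $|J(p^+)|\ge N$ holds because $J(1)=D$.) Hence $p^-<T\le p^+$.

Consider a $T$-cluster of $D$ other than $J(T)$. It lies either in a finite $p^+$-cluster or in $(\mathcal C_\infty(p^+)\cap D)\setminus J(p^-)$. In both cases it has fewer than $N$ vertices. So the cluster that freezes is $J(T)$. On and inside the circuit of the central tile, $J(T)$ coincides with $\mathcal C_\infty(T)$. This proves (a).

(b) If $L(p^-)\le N^{1/3}$, then (3.1) gives $H(p^-)\subset B(N^{2/5})$ except with probability $Ce^{-cN^{1/15}}\le C/X$. The next state is then terminal.

Otherwise $L(p^+)\ge N^{1/4}$. Cover $[p^-,p^+]$ by a bounded number of the time intervals of Lemma 5.2. Each has $Z\ge cX^{18}$ by (5.2), and (b) follows. ∎

**Corollary 5.4.** *Let $(t,D)$ be good and $A\ge N$. Put $y=\log(|D|/A)$ and $Y'=\log(\|D'\|/\psi(A))$. Under $\mathbb P_{t,D}$:*

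1. *$\mathbb E\,g(Y')\le Cg(y)^{18}+CX^{-c}$.*
2. *Along any sequence with $N\to\infty$, $X\to\infty$, $A/N\to\infty$ and $y\to y_0\in\mathbb R$, the variable $Y'$ converges in law to $ay_0+\xi$.*

*Proof.* By Lemma 5.3 we may use unconditioned labels. Except with probability $C_\eta X^{-c}$,
$$\log\frac{L(p^+)^2}{\psi(A)}+\xi_{p^+}\le Y'\le\log\frac{L(p^-)^2}{\psi(A)}+\xi_{p^-}.$$
For (1), take $\eta=1/10$. By (5.1), $|Y'|\ge18|y|-C-|\xi_{p^-}|-|\xi_{p^+}|$. Now use (3.2) and the Cauchy–Schwarz inequality.

For (2), regular variation and Proposition 3.2 show that the two bounds converge in law to $ay_0-a\log(1\pm\eta)+\xi$. Let $\eta\to0$. ∎

## 6. The probability of ending in a given window

Fix $s\in[1,N]$. Define the trajectory ending at $s$ by
$$A_0=s,\qquad A_{j+1}=\psi^{-1}(A_j).$$
This sequence is nondecreasing and bounded by $M$. For all $s$ and all $j\ge2$,
$$N\le A_1\le\psi^{-1}(N)\le A_j,\qquad \psi^{-1}(N)=N^{101/96+o(1)}.\tag{6.1}$$
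In particular, $A_j/N\to\infty$ uniformly over $s$ and $j\ge2$. No constant below depends on $s$.

**Proposition 6.1.** *Let $1<b<a$. For every good state with $N$ and $X$ large enough in terms of $b$,*
$$\mathbb P_{t,D}\big(s\le\|D_{\rm fin}\|\le2s\big)\le C\sum_{n\ge1}b^{-n}g\Big(\log\frac{|D|}{A_n}\Big)+CX^{-c}\log\log N .$$

*Proof.* Take $V$ from Lemma 4.1. We first show that in Corollary 5.4, with $A=A_j$ and $j\ge2$,
$$\mathbb E\,V(Y')\le V(y)/b+CX^{-c}.\tag{6.2}$$
For $|y|$ above a large constant $y_1$, this follows from part (1) and $g\le V\le Cg$. For $|y|\le y_1$, part (2) shows that for large $N$ and $X$,
$$\mathbb EV(Y')\le\Pi V(y)+g(y_1)/b\le V(y)/b .$$

Along the chain, $X(D_i)$ increases. While Lemma 5.3(b) holds, it is at least squared at each nonterminal step. A nonterminal state has $X(D_i)\le M/N$. So, except with probability $CX^{-c}\log\log N$, the chain passes only through good states and terminates at some step $n\le C\log\log N$.

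Fix such an $n$. For $i<n$, let $\mathcal G_i$ be the event that the states $0,\dots,i$ are good, and put
$$u_i=\mathbb E\big[V\big(\log(|D_i|/A_{n-i})\big);\ \mathcal G_i\big].$$
By (6.2), $u_{i+1}\le u_i/b+CX^{-c}$ for $i\le n-2$. Thus $u_{n-1}\le b^{1-n}u_0+CX^{-c}$. For the last step, Corollary 5.4(1) with $A=A_1$ gives
$$\mathbb P\big(\mathcal G_{n-1},\ s\le\|D_n\|\le2s\big)\le Cu_{n-1}+CX^{-c}.$$
Now use $V\le Cg$ and sum over $n$. ∎

**Proposition 6.2.** *Let $b>a$ and $y_1>0$. There is $c>0$ such that the following holds for $N$ and $X$ large enough in terms of $b$ and $y_1$. Let $s\le N/2$ be a positive integer, let $j\ge3$, and let $(t,D)$ be good with $|\log(|D|/A_j)|\le y_1$. Then*
$$\mathbb P_{t,D}(s\le|\mathcal C|<2s)\ge cb^{-j}.$$
*If $s=1$, then also $\mathbb P_{t,D}(0\text{ freezes})\ge cb^{-j}$. Both bounds remain true if we also require*
$$\theta(T_1)\le2N/|D|,\qquad D_1\ne\emptyset,\qquad\partial D_1\subset D.\tag{6.3}$$

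*Proof.* Say that a state is *at level $i$* if it is good and its hole has size in $[A_i/e,\,eA_i]$. For $i\ge2$, a hole of this size is nonterminal by (6.1).

By Corollary 5.4(2), Lemma 5.3 and the full support of $\xi$, with probability at least $c$ the first step satisfies (6.3) and reaches level $j-1$. For the same reasons, a single step from level $i\ge3$ reaches level $i-1$ with probability at least $c$.

Fix $n\ge3$ so large that the bound in Lemma 4.1(2) exceeds $2b^{-n}$. The convergence in Corollary 5.4(2) is locally uniform in $y$, and $\Pi$ preserves continuity. Together with Lemma 5.3(b), this allows us to iterate it $n$ times. So, for large $N$ and $X$, the chain goes from level $i\ge n+2$ to level $i-n$ in $n$ steps with probability at least $b^{-n}$.

Using such blocks and at most $n$ further single steps, we reach level $2$ with probability at least $cb^{-j}$. With probability at least $c$, one more step gives a good state whose hole has size in $[2A_1,4A_1]$.

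Apply Lemma 5.3 to this last state, with $\eta=1/10$. The error is $o(1)$ by (6.1), because $101/96<96/91$. We have $L(p^\pm)^2\asymp s$ and $\theta(p^+)\le0.55$. It remains to show that
$$\mathbb P\big(s\le|H(p^+)|\le|H(p^-)|<2s\big)\ge c .$$
For $s$ above a constant $s_0$, this follows from (3.3).

For $s\le s_0$, the times $p^\pm$ lie in a fixed compact subset of $(1/2,1)$. Let $I$ be a straight segment of $s$ vertices containing $0$. With probability at least $c$, the circuit $\partial I$ is $p^+$-white and the next layer of vertices belongs to $\mathcal C_\infty(p^-)$. Then $H(p^\pm)=I$.

Finally, if $s=1$ then $\theta(p^-)\ge c$. By Lemma 5.3(a), the origin then freezes in the last step with probability at least $c$. ∎

**The number of steps.** Put $x_j=\log(M/A_j)$. Then $x_0\asymp\log N$ uniformly in $s$. By (5.1), $|x_j-ax_{j+1}|\le\varepsilon x_{j+1}+C_\varepsilon$. Iterating, for $0<\varepsilon\le1$,
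$$(a+\varepsilon)^{-i}x_j-C_\varepsilon\le x_{j+i}\le(a-\varepsilon)^{-i}x_j+C_\varepsilon .\tag{6.4}$$
Let $j(x)=\max\{j:x_j\ge x\}$. If $C_1+2\le x\le(\log N)^{o(1)}$, then uniformly in $s$,
$$a^{j(x)}=(\log N)^{1+o(1)}.\tag{6.5}$$
The lower bound is immediate from (6.4). For the upper bound, $\lceil\log x_0/\log(a-\varepsilon)\rceil$ steps bring $x_j$ to at most $C_\varepsilon+1$. By (6.4) with $\varepsilon=1$, a further $O_\varepsilon(1)$ steps bring it to at most $C_1+1$.

## 7. Proofs of the theorems

We first show that the full-plane process soon reaches a good state. The two-stage argument follows an idea of [BKN, §7.3].

**Lemma 7.1.** *Let $K=\exp((\log\log N)^2)$. With probability at least $1-CK^{-c}$, the process on $\mathbb T$ enters a good state with $K\le X\le K^{600}$.*

*Proof.* For $1\le i\le130$, put $r_i=\sqrt M/K^i$ and define $q_i$ by $L(q_i)=r_i$. Consider the following Bernoulli events.

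1. There is a $q_1$-white circuit $\gamma_1$ in $\mathrm{Ann}(r_2,r_1)$ and a $q_1$-black circuit $\sigma_1$ in $\mathrm{Ann}(r_3,r_2)$, with $\sigma_1\subset\mathcal C_\infty(q_4)$.
2. There is a $q_4$-white circuit $\gamma_2$ in $\mathrm{Ann}(r_5,r_4)$ and a $q_4$-black circuit $\sigma_2$ in $\mathrm{Ann}(r_6,r_5)$, with $\sigma_2\subset\mathcal C_\infty(q_7)$.
3. Percolation restricted to $B(r_1)$ has no cluster of $N$ or more vertices at time $q_7$.
4. At no time $t\le q_{130}$ is a $t$-cluster of $\mathbb T$ with $N$ or more vertices contained in $B(r_1)$.
5. $|\mathcal C_\infty(q_{130})\cap B(r_6)|\ge N$.

Each has probability at least $1-CK^{-c}$. For events 1 and 2 this is (I1). For events 3 and 5 it follows from (2.1), since (5.2) gives
$$r_1^2\theta(q_7)\le CNK^{-11/9},\qquad r_6^2\theta(q_{130})\ge cNK .$$

For event 4, the times $t\le q_7$ are covered by event 3. Consider $t\in[q_i,q_{i+1}]$ with $7\le i<130$. Cover $B(r_1)$ by a grid of boxes $z+B(r_{i-1})$. Except with probability $K^Ce^{-cK}$, each is surrounded by a circuit of $\mathcal C_\infty(q_i)$ inside $z+B(2r_{i-1})$. Every finite $t$-cluster in $B(r_1)$ then lies in one of these larger boxes. Since $r_{i-1}^2\theta(q_{i+1})=o(N)$, we may apply (2.1) with $u=N/2$ and sum over the boxes. The probability that one of them contains a $q_{i+1}$-cluster of $N$ or more vertices is at most
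$$Cr_1^2r_{i+1}^2\theta(q_{i+1})^2/N^2\le CK^{-2}.$$

Assume all five events. Call a circuit $\sigma\subset B(r_1)$ *ready at time $t$* if it is $t$-black and, on and inside $\sigma$, the frozen process at time $t$ agrees with Bernoulli percolation and has no frozen vertex.

Suppose $\sigma$ is ready, and let $T\le\infty$ be its freezing time. Up to time $\min(T,q_{130})$, no other cluster inside $\sigma$ freezes, since the first to do so would contradict event 4. So the two processes agree inside $\sigma$ up to and including that time.

By event 3 and the white circuit $\gamma_1$, the circuit $\sigma_1$ is ready at time $q_1$. There are two cases.

- If $\sigma_1$ has not frozen by time $q_4$, it is ready at time $q_4$.
- Otherwise its frozen cluster is $q_4$-black, and so lies outside $\gamma_2$. By event 3, no other cluster inside $\sigma_1$ freezes by time $q_7$. Hence no vertex strictly inside $\gamma_2$ is blocked by then, and $\sigma_2$ is ready at time $q_7$.

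In either case, a circuit $\sigma$ around $B(r_6)$ is ready at a time $t\in\{q_4,q_7\}$ at which it belongs to $\mathcal C_\infty(t)$. By event 5, it freezes at a time $T\in[q_4,q_{130}]$. On and inside $\sigma$, the frozen set at time $T$ equals $\mathcal C_\infty(T)$. Thus $D(T)=H(T)$.

Cover $[q_4,q_{130}]$ by $O(\log K)$ of the intervals of Lemma 5.2, each with $K^8\le Z\le K^{260}$. Except with probability $CK^{-c}$, the state $(T,H(T))$ is good or terminal and has $K^4\le X\le K^{520}$. It is not terminal, because $K^{520}\ll M/N$. ∎

### Proof of Theorem 1

**Upper bound.** Let $1\le s\le N$ and $1<b<a$. Stop the process when it first enters a good state with $K\le X\le K^{600}$. By Lemma 5.1, Proposition 6.1 applies from this state.

Put $j=j(601\log K)$. For $n\le j$ we have $|D|/A_n\ge K$, so $g(\log(|D|/A_n))\le K^{-\kappa}$. For $n>j$ use $g\le1$. With Lemma 7.1, this gives
$$\mathbb P_N\big(s\le\|D(1)\|\le2s\big)\le Cb^{-j}+CK^{-c}\log\log N .$$
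The last term is smaller than every power of $1/\log N$. Using (6.5) and letting $b\uparrow a$, we obtain the bound $(\log N)^{-1+o(1)}$, uniformly in $s$.

If the origin freezes, then $D(1)=\emptyset$, which is covered by $s=1$. If $s\le|\mathcal C|<2s$, then either the origin freezes, or $\mathcal C=D(1)$ and $s<N$. This proves all the upper bounds.

**Lower bound.** Let $b>a$, let $x$ be a large constant, and put $j=j(x)$. By (5.2),
$$e^x\le M/A_j\le Ce^{20x}.$$
Choose $R$ with $|B(R)|\sim A_j$. Put $\delta=e^{-21x}$, and define $t^*$ by $\theta(t^*)=2N/|B(R)|$. By (5.2), the ratio $R/L(t^*)$ is bounded in terms of $x$. So by (I1), with probability at least $c(x)$ there is a $t^*$-white circuit in $\mathrm{Ann}(R,(1+\delta)R)$.

Condition on the outermost such circuit, and let $D$ be the component of $0$ inside it. The labels in $D$ are still independent and uniform. We have $B(R)\subset D\subset B((1+\delta)R)$, and hence $|\log(|D|/A_j)|\le1$.

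For $\ell=|D|^{1/2}/X$, the core of $D$ contains $B(R-3\ell)$. It therefore misses at most a fraction $C(\delta+1/X)\le X^{-\beta}$ of $D$. Thus $(0,D)$ is good, and Proposition 6.2 applies when $x$ is large.

Up to time $t^*$, the boundary $\partial D$ is white, so the process on $\mathbb T$ agrees in $D$ with the process on $D$. On the event (6.3) we have $T_1\le t^*$, and $\partial D_1$ stays white forever in both processes. They then agree in $D_1$ at all times. Therefore
$$\mathbb P_N(s\le|\mathcal C|<2s)\ge cb^{-j}$$
for all integers $1\le s\le N/2$. Taking $s=1$, we also get $\mathbb P_N(0\text{ freezes})\ge cb^{-j}$. Apply (6.5) and let $b\downarrow a$. ∎

### Proof of Theorem 2

In [BKN, §5.2], the exceptional scales are given by $m_0=1$ and
$$m_{k+1}=\big\lceil\big(N/(c_\theta\pi_1(m_k))\big)^{1/2}\big\rceil .$$
They satisfy $m_k=N^{\delta_k+o(1)}$, where $\delta_k$ increases strictly to $48/91$.

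Take $s=1$, so that $A_1=N\asymp m_1^2$. By (I3), $m_{k+1}^2\sim\psi^{-1}(m_k^2)$ for $k\ge1$. The function $\psi^{-1}/N$ is regularly varying with index $1/a<1$. By induction,
$$\limsup_{N\to\infty}\big|\log(|B(m_k)|/A_k)\big|\le C,$$
with $C$ independent of $k$.

Fix $k\ge3$ and $R\in[m_k,m_{k+1}]$. For large $N$, the state $(0,B(R))$ is good, and its $X$ is at least a positive power of $N$. In Proposition 6.1, the error term and the terms with $n<k$ tend to $0$ as $N\to\infty$. The remaining terms sum to at most $Cb^{-k}$, for any fixed $b<a$. This is the upper bound.

The lower bound is Proposition 6.2 with $D=B(m_k)$ and $j=k$. ∎

## References

Numbered references to [BKN] follow the arXiv version.

- [BCKS] C. Borgs, J. Chayes, H. Kesten, J. Spencer, *The birth of the infinite cluster: finite-size scaling in percolation*, Comm. Math. Phys. 224 (2001).
- [BGT] N. Bingham, C. Goldie, J. Teugels, *Regular Variation*, Cambridge University Press, 1987.
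- [BKN] J. van den Berg, D. Kiss, P. Nolin, *Two-dimensional volume-frozen percolation: deconcentration and prevalence of mesoscopic clusters*, Ann. Sci. Éc. Norm. Supér. 51 (2018); arXiv:1512.05335.
- [BLM] J. Bertoin, A. Lindner, R. Maller, *On continuity properties of the law of integrals of Lévy processes*, Séminaire de Probabilités XLI (2008).
- [BN1] J. van den Berg, P. Nolin, *Two-dimensional volume-frozen percolation: exceptional scales*, Ann. Appl. Probab. 27 (2017).
- [BN2] J. van den Berg, P. Nolin, *A 2D forest fire process beyond the critical time*, arXiv:2210.05642.
- [GH] D. Geman, J. Horowitz, *Occupation densities*, Ann. Probab. 8 (1980).
- [GPS1] C. Garban, G. Pete, O. Schramm, *The scaling limits of near-critical and dynamical percolation*, J. Eur. Math. Soc. 20 (2018); arXiv:1305.5526.
- [GPS2] C. Garban, G. Pete, O. Schramm, *The scaling limits of the minimal spanning tree and invasion percolation in the plane*, Ann. Probab. 46 (2018); arXiv:1309.0269.
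- [Ke] H. Kesten, *Scaling relations for 2D-percolation*, Comm. Math. Phys. 109 (1987).
- [LN] W.-K. Lam, P. Nolin, *Near-critical avalanches in 2D frozen percolation and forest fires*, arXiv:2106.10183.
- [No] P. Nolin, *Near-critical percolation in two dimensions*, Electron. J. Probab. 13 (2008).
- [Po] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.
- [SS] O. Schramm, S. Smirnov, *On the scaling limits of planar percolation*, Ann. Probab. 39 (2011).
- [SW] S. Smirnov, W. Werner, *Critical exponents for two-dimensional percolation*, Math. Res. Lett. 8 (2001).
- [Y] C.-L. Yao, *The loop-ensemble scaling limits of near-critical percolation in the plane*, arXiv:2611.15209.
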